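# Terminating Patterns from Two Extremal Choices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza, Gaiser and Kiefer showed that a weakly finite probabilistic program terminates with probability one exactly when it terminates on all runs whose coin tosses follow a suitable pattern. For finite programs, one word of quadratic length suffices. We give a short, self-contained proof of their theorem. Soundness follows from one inequality for a supremum. Completeness and the quadratic bound follow together from minimizing one cost function on words. We also treat nondeterministic programs, where the original definition needs an additional causality condition.

## 1 Introduction

A randomized algorithm may have infinite runs and still terminate with probability one, or *almost surely* (a.s.). A termination prover can establish this property if it is told which runs to ignore. The *patterns* of Esparza, Gaiser and Kiefer [4] provide this information. Consider the following program with input $N$.

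```
k = 0;
while (k < N) { x = coin(p); if (x == 1) k++ else k = 0 }
```

Let $C=\{0,1\}$. For fixed $N$, the program stops on every toss sequence in $C^*1^NC^\omega$. For all $N$ at once, it stops on every sequence in $C^*1\,C^*11\,C^*111\cdots$. Sets of this shape are called patterns. The main theorem of [4] makes three claims.

1. Almost all runs follow any given pattern.
2. A single pattern proves termination of every a.s.-terminating program that is *weakly finite*, that is, finite-state for each input.
3. For an a.s.-terminating program with $n$ states, a pattern $C^*wC^\omega$ with $|w|\in O(n^2)$ suffices.

Claim 2 follows quickly from Claim 3. We prove each of the other two by an extremal choice.

*Soundness.* Let $s$ be the supremum, over all states, of the probability of tossing forever without seeing $w$. The first attempt to produce $w$ fails with probability at most some $\theta<1$, and a failure leaves us in another state. So $s\le\theta s$, and $s=0$.

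*Completeness.* Charge a word $1$ for each letter and $n$ for each state from which it fails to force termination. Any one such failure can be repaired with fewer than $n$ further letters. So a cheapest word has no failures. It is also short, because it costs no more than the empty word.

*Related work.* Patterns generalize the Planners of Arons, Pnueli and Zuck [1]. The proof of Claim 1 in [4] consists of a separate measurability argument, an inductive estimate over blocks of tosses, a limit, and an intersection over the prefixes of the pattern. The block estimate is the textbook method for the "infinite monkey" theorem with dependent trials (cf. [8, §10.11]). We replace it by the supremum device familiar from the zero-one law of Hart, Sharir and Pnueli [5].

Claim 3 is essentially a bound on reset words of automata with a sink. Rystsov proved the bound $n(n-1)/2$ by greedy compression ([6, Theorem 6.1]; see [7, item B1]), and the argument in [4] is of the same kind. The shortest version we know appends one word for each state, as in Berthé et al. [2, proof of Theorem 3.5]; see also [3, Lemma 22]. To obtain Claim 3 in these ways, one turns the program into an automaton, constructs a sequence of words, maintains an invariant along it, and adds up the lengths.

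Our repair step, appending a shortest path to the end state, is the classical greedy step. Our contribution is the cost function, which makes the automaton, the sequence, the invariant and the summation unnecessary. We have not seen it used for this purpose, although it is elementary enough to be folklore. The saving over [4] is considerable. The saving over the shortest greedy argument is more modest, and that method remains the better way to compute a word.

*Organization of the paper.* Section 2 fixes the model. Section 3 states and proves the theorem and then discusses nondeterminism. Section 4 concludes. The appendix proves the nondeterministic version, which the main proof does not use.

## 2 Preliminaries

**Markov chains, runs, tosses.** We consider Markov chains with countably many nodes and labeled transitions. A *run* is an infinite sequence of consecutive transitions, and a *path* is a finite one. Labels come from $C\cup\{\tau\}$. The *tosses* of a run or path are the word obtained from its labels by deleting every $\tau$. We write $\Pr_q$ for the usual probability measure on the runs from node $q$, and $\varepsilon$ for the empty word.

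### 2.1 Probabilistic Programs

A program is a finite flowgraph over integer variables. Its commands are tests, assignments, and coin tosses `x = coin(p)` with $0<p<1$. As in [4], programs are *deterministic* unless stated otherwise: they make no choices other than coin tosses.

The semantics of a program $P$ is a Markov chain with a set of *initial* nodes and an end node $\top$. We use only two of its properties.

- A *toss node* has exactly two outgoing transitions, labeled $0$ and $1$. Every other node has exactly one, labeled $\tau$. The transition of $\top$ is a self-loop.
- There is $\delta>0$ such that every transition has probability at least $\delta$. This holds because the program text contains finitely many coins.

A run *terminates* if it visits $\top$. The program is *a.s.-terminating* if, from each initial node, the terminating runs have probability $1$. It is *finite* if finitely many nodes are reachable from the initial nodes. It is *weakly finite* if finitely many nodes are reachable from each single initial node.

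## 3 Patterns

Words $w_1,w_2,\ldots\in C^*$ induce the *pattern* $\Phi=C^*w_1C^*w_2\cdots\subseteq C^\omega$. For instance, $w,\varepsilon,\varepsilon,\ldots$ induce $C^*wC^\omega$. The *universal* pattern is induced by a fixed enumeration of $C^*$.

A run *conforms* to $\Phi$ if its tosses are a prefix of a word in $\Phi$. Thus a run with finitely many tosses always conforms, and any other run conforms exactly when its tosses lie in $\Phi$. The pattern is *terminating* for $P$ if every conforming run from an initial node terminates.

**Theorem 1 (Esparza, Gaiser and Kiefer [4]).** *Let $P$ be a deterministic probabilistic program.*

1. *From every node, the runs conforming to a given pattern form a measurable set of probability $1$. Hence a program with a terminating pattern is a.s.-terminating.*
2. *The universal pattern is terminating for $P$ whenever $P$ is weakly finite and a.s.-terminating.*
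3. *Suppose $P$ is a.s.-terminating and has $n<\infty$ reachable nodes. Then $C^*wC^\omega$ is terminating for some word $w$ with $|w|\le n(n-1)$.*

Part (1) says that the pattern method is sound, and Part (2) that it is complete for weakly finite programs. Part (3) bounds the size of the certificate for finite ones.

*Proof.* **Part (1).** For a word $w$, let $N_w$ be the measurable set of runs whose tosses are infinite and have no infix $w$. Put $s=\sup_q\Pr_q[N_w]$, where $q$ ranges over all nodes.

Say that a run *deviates* if one of its first $|w|$ tosses differs from the corresponding letter of $w$. Each toss agrees with probability at least $\delta$, so from any node a run deviates with probability at most $1-\delta^{|w|}$. Every run in $N_w$ deviates, and its remainder after the first deviating toss is again in $N_w$. The Markov property gives

$$s\le(1-\delta^{|w|})\,s,\qquad\text{so } s=0.$$

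Now let $\Phi=C^*w_1C^*w_2\cdots$. Search the tosses of a run for the leftmost $w_1$, then for the leftmost $w_2$ after it, and so on. The run fails to conform exactly when it tosses infinitely often and the search gets stuck at some $w_i$. So the nonconforming runs are a countable union of sets $\pi N_{w_i}$, where $\pi$ is the path read before the search for $w_i$ begins. Each of these sets is measurable and null.

**Part (2).** Fix an initial node and apply Part (3) to $P$ with this as its only initial node. The resulting word $w$ appears in the enumeration of $C^*$, so the universal pattern is contained in $C^*wC^\omega$. Hence every run from this node that conforms to the universal pattern terminates.

**Part (3).** We consider only reachable nodes. Each is visited with positive probability from some initial node. It therefore has a path to $\top$, and hence one with fewer than $n$ transitions. In particular, a nonterminating run tosses infinitely often: otherwise some suffix of it would be the only run from its first node, and that node would have no path to $\top$.

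Call a node $q$ a *survivor* of $v\in C^*$ if the tosses of some nonterminating run from $q$ begin with $v$. Choose a word $w$ that minimizes the natural number

$$\operatorname{cost}(w)=|w|+n\cdot(\text{number of survivors of } w).$$

Suppose $w$ has a survivor $q$. Take a path from $q$ with tosses $w$, and prolong it to $\top$ by fewer than $n$ transitions, with tosses $u$. Since tosses determine transitions, every run from $q$ whose tosses begin with $wu$ follows this path and terminates. So passing from $w$ to $wu$ loses the survivor $q$, gains no survivor, and adds fewer than $n$ letters. This lowers the cost, a contradiction.

Thus $w$ has no survivors. Since $\top$ is not a survivor of $\varepsilon$,

$$|w|=\operatorname{cost}(w)\le\operatorname{cost}(\varepsilon)\le n(n-1).$$

Finally, a nonterminating run conforming to $C^*wC^\omega$ would have $w$ as an infix of its tosses. The node at which that occurrence begins would be a survivor of $w$. So no such run exists. ∎

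*Remark.* In the semantics of [4], the node $\top$ is entered only by $\tau$-transitions, so $|u|\le n-2$ above. Charging $n-1$ per survivor then gives $|w|\le(n-1)^2$, the explicit bound in the appendix of [4].

### 3.1 Nondeterministic Programs

Now allow assignments `x = nondet()`. They create *action nodes*, which have two outgoing transitions with labels in $A=\{a_0,a_1\}$. A *strategy* chooses between these transitions, possibly at random and using the whole past. Almost-sure termination is required under every strategy.

The *word* of a run or path is its label sequence with every $\tau$ deleted. Following [4], we assume *normal form*: the word of every run from an initial node is a prefix of a word in $(AC)^\omega$. Dummy assignments achieve this.

A *response* of length $m$ is a set $R\subseteq(AC)^m$ containing exactly one word for each sequence of $m$ actions. Responses $R_1,R_2,\ldots$ induce the *response pattern* $(AC)^*R_1(AC)^*R_2\cdots$. Conforming runs and terminating patterns are defined as before, with words in place of tosses.

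Appendix A of [4] states the analog of Theorem 1 for all such responses. In that generality its first part fails. Consider the response $R=\{a_i\,j\,a_j\,0\mid i,j\in C\}$, whose first toss predicts the second action, and the program

```
y = 0;
repeat { z = y; x = nondet(); y = coin(1/2) } until (x == z)
```

A run terminates if its word is finite or if a toss $j$ is directly followed by the action $a_j$. So the pattern induced by $R,R,\ldots$ is terminating. Yet under the strategy that always chooses $x=1-z$, the program never terminates.

Call a response *causal* if, for each $i$, the $i$-th toss of its words depends only on their first $i$ actions. The examples in [4] are causal, so this condition was presumably intended. The appendix shows that it restores all three parts of the theorem.

## 4 Conclusions

The pattern theorem follows from two extremal choices: the supremum of the probabilities of missing a word, and a word of least cost. The proof works directly on the runs of the program and uses no result beyond the Markov property. The theorem extends to nondeterministic programs provided that responses do not anticipate future actions.

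## Appendix: Patterns for Nondeterministic Programs

Soundness follows by the supremum argument of Section 3. For completeness we combine the standard attractor ranking with the classical method of serving one node at a time.

**Theorem 2.** *Let $P$ be a probabilistic program in normal form.*

1. *Let $\Phi$ be induced by causal responses. From every initial node and under every strategy, the runs conforming to $\Phi$ have probability $1$. Hence $P$ is a.s.-terminating if $\Phi$ is terminating.*
2. *If $P$ is weakly finite and a.s.-terminating, then every sequence of responses that includes all causal ones induces a terminating pattern.*
3. *If $P$ is a.s.-terminating and has $n<\infty$ reachable nodes, then $(AC)^*R(AC)^\omega$ is terminating for some causal response $R$ of length $n^2$.*

Parts (2) and (3) imply the corresponding statements of [4], since causal responses are responses.

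*Proof.* Let $V$ be the set of nodes reached from an initial node by a path whose word lies in $(AC)^*$.

**Part (1).** Let $R$ be causal of length $m$. Let $N_R$ be the set of runs whose word lies in $(AC)^\omega\setminus(AC)^*R(AC)^\omega$. Let $s$ be the supremum of its probability over all starting nodes in $V$ and all strategies.

A run *deviates* if one of its first $m$ tosses differs from the value that $R$ prescribes. By causality, this value is determined before the coin is tossed. So a run deviates with probability at most $1-\delta^m$. Every run in $N_R$ deviates. After its first deviating toss it is at a node of $V$, and its remainder lies in $N_R$ and is again governed by a strategy. Hence $s\le(1-\delta^m)s$, and $s=0$.

The leftmost search of Theorem 1(1), applied to pairs in $AC$, now expresses the nonconforming runs as a countable union of null sets $\pi N_{R_i}$.

**Part (2).** Apply Part (3) to each initial node separately. The given pattern is contained in each of the resulting sets $(AC)^*R(AC)^\omega$.

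**Part (3).** We consider only reachable nodes. Let $W_0=\{\top\}$. Obtain $W_{i+1}$ from $W_i$ by adding each action node with both successors in $W_i$, and each other node with some successor in $W_i$. These sets stabilize at $W=W_{n-1}$.

If some node lay outside $W$, a strategy could visit it with positive probability and then stay outside $W$ forever. This contradicts a.s.-termination. So every node $q$ has a *rank* $\min\{i\mid q\in W_i\}<n$. At nodes other than $\top$, every $\tau$-transition and every action lowers the rank, and so does at least one outcome of every toss. In particular, nonterminating runs have infinite words.

For $q\in V$ and $x\in(AC)^*$, start at $q$ and follow $x$, taking all intervening and subsequent $\tau$-transitions. Let $q\cdot x$ be the action node reached, or $\top$ if $\top$ is met on the way. If $q\cdot x\ne\top$, then for each $a\in A$ there is $c\in C$ such that $q\cdot xac$ has smaller rank than $q\cdot x$.

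Order $V$ and define $R$ in $n^2$ rounds. After the word $x$ and the action $a$, answer with such a $c$ for the first $q\in V$ with $q\cdot x\ne\top$, or with $0$ if there is none. This response is causal. Each $q$ is served for fewer than $n$ consecutive rounds and is then at $\top$ for good. So $q\cdot x=\top$ for all $q\in V$ and $x\in R$.

A nonterminating run from an initial node that conforms to $(AC)^*R(AC)^\omega$ would read some $x\in R$ starting at a node of $V$. It would then reach $\top$, a contradiction. ∎
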